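\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\renewcommand{\subsection}[1]{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newcommand{\Osh}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
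\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Noncommutative deformations of maximal orders]{On the Kodaira dimension and the noncommutative deformations of maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD$ be a division algebra of degree $n$ over the function field of a normal complex projective variety $X$, and let $\Lambda$ be a maximal $\Osh_X$-order in $\cD$. We prove that if $\cD$ has non-negative Kodaira dimension, then every flat graded deformation of a homogeneous coordinate ring of $\Lambda$ has a function division algebra which is again of degree $n$ over its centre. There is no restriction on the dimension, the singularities or the ramification. Thus the dichotomy predicted by Artin's conjecture on noncommutative surfaces holds for deformations of maximal orders in every dimension. When the centre fails to deform, it acquires a Poisson bracket of some rank $2s>0$, and we show that $X$ is then covered by rationally connected subvarieties of dimension at least $s$. For deformations which need not be projective, we bound $2s$ by the difference between the dimension and the Kodaira dimension. The proofs combine a trace formula for the obstruction to deforming a polarization with an invariance theorem for pluricanonical measures under Hamiltonian vector fields. They also give a characterization of uniruled varieties by noncommutative deformations, and they show that the Zariski closure of every positive dimensional symplectic leaf of a Poisson Fano manifold is uniruled.
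\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\KK$ be the function field of a complex projective variety of dimension $d$, and let $\Sigma$ be a central simple $\KK$-algebra of degree $n$. On each normal projective model $X$ of $\KK$, the ramification indices $e_{\mathfrak p}$ of $\Sigma$ along the prime divisors $\mathfrak p$ determine a $\QQ$-divisor
$$
\Delta_X:=\sum_{\mathfrak p}\Big(1-\frac{1}{e_{\mathfrak p}}\Big)\mathfrak p .
$$
Grieve and Ingalls \cite{GI} prove that $\K_X+\Delta_X$ has the same Iitaka dimension on all models with b-canonical singularities. This number is the \emph{Kodaira dimension} $\kappa(\Sigma)$. We say that $\Sigma$ is \emph{pseudoeffective} if $\K_Y+\Delta_Y$ is pseudoeffective for every smooth projective model $Y$ of $\KK$. This holds when $\kappa(\Sigma)\geq 0$, see Lemma~\ref{lem:kappa}.

One reason to classify maximal orders is that they occur as special members of families of noncommutative projective varieties. Quantum planes at roots of unity and Sklyanin algebras at torsion points are the basic examples. Artin's conjecture \cite{Artin}, \cite{SVdB} predicts that a noncommutative projective surface is birationally either finite over its centre, or a noncommutative analogue of a rational or ruled surface. In other words, only in negative Kodaira dimension should it be possible to leave the world of orders. In this article we prove that, for deformations of maximal orders, this is so in every dimension.

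\begin{defn}\label{def:graded}
Let $\Lambda$ be a maximal $\Osh_X$-order in a $\KK$-central division algebra $\cD$. A \emph{homogeneous coordinate ring} of $\Lambda$ is a connected graded domain $A$ which has a Veronese subring isomorphic to
$$
R(\Lambda,L):=\bigoplus_{j\geq0}\HH^0(X,\Lambda\otimes L^{j})
$$
for some ample line bundle $L$ on $X$. A \emph{graded deformation} of $A$ is a graded $\CC[[\hbar]]$-algebra $\cA$, with free graded pieces of finite rank, together with an isomorphism $\cA/\hbar\cA\simeq A$.
\end{defn}

The algebra $\cA[\hbar^{-1}]$ is a graded domain of polynomial growth, so its nonzero homogeneous elements satisfy the Ore conditions. Its fractions of degree zero form the \emph{function division algebra} $\cD(\cA)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cD$ be a $\KK$-central division algebra of degree $n$. Suppose that $\kappa(\cD)\geq0$ or, more generally, that $\cD$ is pseudoeffective. Let $X$ be any normal projective model of $\KK$, let $\Lambda$ be a maximal $\Osh_X$-order in $\cD$ and let $\cA$ be a graded deformation of a homogeneous coordinate ring of $\Lambda$. Then $\cD(\cA)$ has dimension $n^2$ over its centre.
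\end{theorem}

We deduce Theorem~\ref{thm:main} from a statement about sheaves of algebras, which applies to all central simple algebras.

\begin{defn}\label{def:formal}
Let $\Lambda$ be a maximal $\Osh_X$-order in $\Sigma$. A \emph{formal deformation} of $\Lambda$ is an inverse system $(\Lambda_m)_{m\geq1}$ of Zariski sheaves of flat $\CC[\hbar]/(\hbar^m)$-algebras on $X$, with $\Lambda_1=\Lambda$ and $\Lambda_{m+1}/\hbar^m\Lambda_{m+1}=\Lambda_m$. We say that $\Lambda_m$ is \emph{central} if its sheaf of central sections surjects onto $\Osh_X$, and that the deformation is central if every $\Lambda_m$ is. The deformation is \emph{polarized} if, for some ample line bundle $L$, the left modules $\Lambda\otimes L$ and $\Lambda\otimes L^2$ lift to compatible systems of locally free left $\Lambda_m$-modules of rank one.
\end{defn}

\begin{theorem}\label{thm:formal}
Suppose that $\Sigma$ is pseudoeffective. Then every polarized formal deformation of $\Lambda$ is central. It is the $\hbar$-adic completion of a coherent sheaf of algebras on a flat projective $\CC[[\hbar]]$-scheme with special fibre $X$.
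\end{theorem}

If a formal deformation is not central, then the first order at which the centre fails to lift defines a nonzero Poisson bracket on $X$. We call it the \emph{leading bracket}, see Definition~\ref{def:leading}. Its generic rank measures how noncommutative the deformation is. Both the Kodaira dimension and the rational curves on $X$ constrain this rank.

\begin{theorem}\label{thm:rank}
Let $\Lambda$ be a maximal $\Osh_X$-order in $\Sigma$. Consider a formal deformation of $\Lambda$ which is not central, and let $2s$ be the generic rank of its leading bracket.
\begin{enumerate}
\item We have $2s\leq d-\kappa(\Sigma)$. In particular, if $\kappa(\Sigma)\geq d-1$, then every formal deformation of $\Lambda$ is central.
\item If the deformation is polarized, then the bracket of any two rational functions on the base of the maximal rationally connected fibration of $X$ is zero. The fibres of this fibration have dimension at least $s$.
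\end{enumerate}
\end{theorem}

Both bounds are attained, see \S\ref{sub:examples}. The case $n=1$ of Theorem~\ref{thm:main} gives a noncommutative criterion for uniruledness.

\begin{corollary}\label{cor:uniruled}
A projective variety $V$ of dimension $d\geq2$ is uniruled if and only if it is rationally dominated by a normal projective $d$-fold $X$ such that some homogeneous coordinate ring of $\Osh_X$ has a graded deformation $\cA$ with $\cD(\cA)$ noncommutative.
\end{corollary}

The link between polarizations and brackets is a cohomology class. Let $\pi=\{\,,\}$ be a Poisson bracket on a projective scheme $V$, and let $L$ be a line bundle with transition functions $g_{ij}$. Put
\begin{equation}\label{eq:ob}
\ob(\pi,L):=\left[\frac{\{g_{ij},g_{jk}\}}{g_{ij}\,g_{jk}}\right]\in\HH^2(V,\Osh_V).
\end{equation}
This is the image of $c_1(L)^2\in\HH^2(V,\Omega^2_V)$ under the map $df\wedge dg\mapsto\{f,g\}$. Its vanishing has consequences for all Poisson subvarieties, however singular they are.

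\begin{theorem}\label{thm:poisson}
Let $(V,\pi)$ be a projective Poisson scheme with $\ob(\pi,L)=0$ for some ample $L$. Let $W\subseteq V$ be a Poisson subvariety on which the bracket has generic rank $2s$. Then the bracket vanishes on the function field of the base of the maximal rationally connected fibration of $W$, and the fibres have dimension at least $s$.
\end{theorem}

\begin{corollary}\label{cor:fano}
\begin{enumerate}
\item Let $V$ be a projective Poisson manifold with $\HH^2(V,\Osh_V)=0$, for example a Fano manifold. Then the Zariski closure of every symplectic leaf of positive dimension is uniruled.
\item Let $A$ be a finitely generated connected graded commutative algebra with a Poisson bracket of degree zero. Then every irreducible component of $\Proj A$ on whose function field the bracket is nonzero is uniruled.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:formal} has an algebraic part and an analytic part. In \S\ref{sec:local} and \S\ref{sec:def} we show that the Hamiltonian vector fields of the leading bracket $\pi$ are regular on $X$ and tangent to the ramification. We then use the trace of a logarithm to show that a polarization forces $\ob(\pi,L)=0$, whatever the order in $\hbar$ at which $\pi$ appears. In \S\ref{sec:analytic} we show that this vanishing is incompatible with pseudoeffectivity. The difficulty is that positivity is available only on a resolution of $X$, where $\pi$ can have poles. The Hamiltonian vector fields of functions on $X$ do lift to the resolution, and we arrange an integration by parts which involves only these fields. It shows that they preserve the measures defined by pluricanonical forms. Integration against such a measure then detects $\ob(\pi,L)$. No form of the abundance conjecture is needed.

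We now describe the earlier work on which we build. For surfaces, the idea that a noncommutative deformation of an order produces an anticanonical section vanishing on the ramification comes from the work of Artin \cite{Artin} and Ingalls \cite{Ingalls}; see \cite{AdJ} and \cite{CI} for the birational theory of orders on surfaces. The bracket on the centre is Hayashi's construction \cite{Hayashi}, \cite{BG}. Kontsevich \cite{Kontsevich} quantizes homogeneous coordinate rings of projective Poisson manifolds when $\HH^1(\Osh)=\HH^2(\Osh)=0$ and the bracket lifts to the cone. He also observes that abelian varieties admit no such quantization.

When $X$ is smooth and $\Lambda=\Osh_X$, the first order case of Theorem~\ref{thm:formal} can be obtained from Hodge theory and the results of Loray, Pereira and Touzet \cite{LPT} on foliations of non-uniruled manifolds. Druel, Pereira, Pym and Touzet \cite[Lemma 2.1]{DPPT} contract a Poisson bivector with powers of a K\"ahler class, as in \eqref{eq:ob}. They deduce that a compact K\"ahler Poisson manifold with $h^{2,0}=0$ has no compact leaf of positive dimension. For projective manifolds, Corollary~\ref{cor:fano}~(a) extends their result to arbitrary leaves. Our integration by parts is in the spirit of Demailly's integrability theorem \cite{Demailly02}. What is new here is the treatment of ramified orders, of arbitrary singularities and of all orders in $\hbar$.

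Our results concern deformations. They do not prove Artin's conjecture, which does not assume that a degeneration to an order exists. For special fibres which are not normal, we obtain only the first order statement given by Corollary~\ref{cor:fano}~(b). So we ask:

\begin{question}
Does Theorem~\ref{thm:main} hold for orders which are not maximal?
\end{question}

\subsection{Notations and conventions}
We work over $\CC$. Varieties are integral. As in \cite{GI}, a negative Kodaira dimension is taken to be $-1$. We use that a maximal $\Osh_X$-order is reflexive, has centre $\Osh_X$, and localizes to a maximal order at each prime divisor. The Hamiltonian vector field of a function $f$ is $H_f:=\{f,\cdot\}$. The maximal rationally connected fibration of a singular variety means that of a resolution.

\section{Discrete valuation rings, derivations and resolutions}\label{sec:local}

In this section we record what we need about derivations of maximal orders, and we fix a resolution to which vector fields lift.

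\subsection{Derivations of maximal orders over discrete valuation rings}
Let $(R,\mathfrak m)$ be the local ring of a prime divisor on a normal model of $\KK$. Let $\Lambda$ be a maximal $R$-order in $\Sigma$ and put $J:=\rad\Lambda$. The ramification index $e$ is characterized by $J^e=\mathfrak m\Lambda$, and it divides $n$ \cite[\S 2]{GI}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $b\in\Sigma$ has reduced trace zero and $[b,\Lambda]\subseteq\Lambda$, then $b\in\Lambda$.
\item If $e>1$, then every $\CC$-linear derivation $\delta$ of $\Lambda$ preserves $\mathfrak m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a finite unramified extension $S$ of $\hat R$ whose fraction field splits $\Sigma$ \cite[Chapter XII, \S 1]{Serre}. By faithful flatness it is enough to show that $b$ lies in $\Lambda_S:=S\otimes_R\Lambda$. The radical $S\otimes_RJ$ of this order is projective, so $\Lambda_S$ is hereditary. Hence, in a suitable basis, it contains the diagonal matrix units $e_{ii}$ \cite[Theorems 39.1 and 39.14]{Reiner}.

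For $i\neq j$ we have $e_{ii}be_{jj}=e_{ii}[b,e_{jj}]\in\Lambda_S$. After subtracting these elements, we may assume that $b=\operatorname{diag}(b_1,\dots,b_n)$. Multiplication by $b_i-b_j$ then preserves the rank one lattice $e_{ii}\Lambda_Se_{jj}$, so $b_i-b_j\in S$. Since the trace is zero, $nb_i=\sum_j(b_i-b_j)\in S$. Thus $b\in\Lambda_S$.

For (b), note that $\delta$ preserves the centre $R$. The Leibniz rule gives $\delta(J^e)\subseteq J^{e-1}\subseteq J$. Hence $\delta(\mathfrak m)\subseteq J\cap R=\mathfrak m$.
\end{proof}

\subsection{Resolutions and Kodaira dimensions}\label{sub:resolution}
Let $X$ be a normal projective variety and $B$ a reduced Weil divisor, possibly zero. Let $\rho\colon Y\to X$ be the functorial log resolution of $(X,B)$. Then $Y$ is smooth and projective, and the sum $E$ of the exceptional prime divisors and the strict transform of $B$ has simple normal crossings. We use the following property \cite[\S 4]{GKK}.

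\begin{proposition}\label{prop:lift}
Let $U\subseteq X$ be open. Every derivation of $\Osh_U$ which preserves the ideal of $B$ lifts to a regular vector field on $\rho^{-1}(U)$ which is tangent to each component of $E$.
\end{proposition}

When $B$ is the support of $\Delta_X$, the divisor $\Delta_Y$ is supported in $E$, and so
\begin{equation}\label{eq:boundary}
\K_Y+\Delta_Y\leq(\K_Y+E)-\tfrac1nE .
\end{equation}
The model $Y$ need not be b-canonical, but the following inequality suffices for us.

\begin{lemma}\label{lem:kappa}
For every smooth projective model $Y$ of $\KK$, we have $\kappa(Y,\K_Y+\Delta_Y)\geq\kappa(\Sigma)$.
\end{lemma}

\begin{proof}
Let $Y'$ be a smooth projective model which dominates both $Y$ and a b-canonical model. Then $\kappa(Y',\K_{Y'}+\Delta_{Y'})=\kappa(\Sigma)$ by \cite[\S 3]{GI}. The pushforward of $\K_{Y'}+\Delta_{Y'}$ to $Y$ is $\K_Y+\Delta_Y$, and birational pushforward can only enlarge spaces of sections.
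\end{proof}

\section{Formal deformations, centres and Poisson brackets}\label{sec:def}

Throughout this section, $X$ is a normal projective model of $\KK$ and $(\Lambda_m)$ is a formal deformation of a maximal $\Osh_X$-order $\Lambda$ in $\Sigma$. By flatness, multiplication by $\hbar^j$ identifies $\Lambda_{m-j}$ with $\hbar^j\Lambda_m$. We write $\Osh_m$ for the sheaf of central sections of $\Lambda_m$.

\subsection{Central deformations}
As long as the centre lifts, it defines a commutative deformation of $X$.

\begin{lemma}\label{lem:central}
Suppose that $\Lambda_m$ is central.
\begin{enumerate}
\item The ringed space $X_m:=(X,\Osh_m)$ is a proper flat scheme over $\CC[\hbar]/(\hbar^m)$, on which $\Lambda_m$ is coherent. For $j\leq m$ we have $\Osh_m/\hbar^j\Osh_m=\Osh_j$.
\item There is an $\Osh_m$-linear map $\tr\colon\Lambda_m\to\Osh_m$ which vanishes on commutators and satisfies $\tr(1)=1$. There is also a homomorphism $\det\colon\Lambda_m^\times\to\Osh_m^\times$ which is the $n^2$-th power on $\Osh_m^\times$. Both are compatible with reduction modulo $\hbar^j$.
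\end{enumerate}
\end{lemma}

\begin{proof}
A central section of $\hbar^j\Lambda_m$ has its leading coefficient in the centre $\Osh_X$ of $\Lambda$. Locally we may subtract $\hbar^j$ times a central lift of this coefficient. By descending induction on $j$, it follows that $\Osh_m\cap\hbar^j\Lambda_m=\hbar^j\Osh_m$. The same argument, applied in $\Lambda_j$, shows that $\Osh_m\to\Osh_j$ is surjective. So each graded piece of the $\hbar$-adic filtration of $\Osh_m$ is $\Osh_X$, which gives flatness. A square zero extension of a scheme by a quasi-coherent sheaf is a scheme \cite[Tag 05YV]{Stacks}, and (a) follows.

Let $i\colon U\to X$ be the open set on which $\Lambda$ is locally free. Lifting local bases shows that $\Lambda_m|_U$ is locally free of rank $n^2$ over $\Osh_m$. On $U$, let $n^2\tr$ and $\det$ be the trace and the determinant of left multiplication. The complement of $U$ has codimension at least two, so $i_*\Osh_U=\Osh_X$. By induction on $m$ and the five lemma, $i_*(\Osh_m|_U)=\Osh_m$. Hence both maps extend to $X$.
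\end{proof}

The next lemma is the reason that the terms of lower order in $\hbar$ cannot cancel the obstruction of \S\ref{sub:obstruction}.

\begin{lemma}\label{lem:injective}
If $\Lambda_m$ is central, then $\hbar^{m-1}\colon\HH^2(X,\Osh_X)\to\HH^2(X,\Osh_m)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $m\geq2$, and we must show that $\HH^1(X,\Osh_m)\to\HH^1(X,\Osh_{m-1})$ is surjective. By GAGA we may use the analytic topology. Since $X$ is normal and projective, $\operatorname{Pic}^0(X)=\HH^1(X,\Osh_X)/\HH^1(X,\ZZ)$ is compact \cite[Theorem 9.5.4]{Kleiman}. Therefore $\HH^1(X,\CC)\to\HH^1(X,\Osh_X)$ is surjective. Using the sequences $0\to\Osh_X\to\Osh_j\to\Osh_{j-1}\to0$, we see by induction on $j\leq m$ that
$$
\HH^1(X,\CC)\otimes\CC[\hbar]/(\hbar^j)\longrightarrow\HH^1(X,\Osh_j)
$$
is surjective. Classes in the image of this map for $j=m-1$ lift to $\HH^1(X,\Osh_m)$.
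\end{proof}

\subsection{The leading bracket}
Suppose that $\Lambda_m$ is central. A \emph{good lift} of a local section $f$ of $\Osh_X$ is a lift $\tilde f$ to $\Lambda_{m+1}$ whose image in $\Lambda_m$ is central. Good lifts exist locally. If $\tilde a\in\Lambda_{m+1}$ is any lift of $a\in\Lambda$, then the equation
$$
[\tilde f,\tilde a]=\hbar^m\delta_{\tilde f}(a)
$$
defines a derivation $\delta_{\tilde f}$ of $\Lambda$. It preserves the centre $\Osh_X$. For good lifts $\tilde f$ and $\tilde g$, put
$$
\{f,g\}:=\delta_{\tilde f}(g)=-\delta_{\tilde g}(f).
$$
The two expressions show that the result depends on neither lift. We obtain a skew-symmetric biderivation $\pi_m$ of $\Osh_X$. If the good lifts are lifted further to $\Lambda_{2m+1}$, then $[\tilde f,[\tilde g,\tilde h]]=\hbar^{2m}\{f,\{g,h\}\}$. So $\pi_m$ satisfies the Jacobi identity.

\begin{proposition}\label{prop:bracket}
Suppose that $\Lambda_m$ is central.
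\begin{enumerate}
\item The Hamiltonian vector fields of $\pi_m$ preserve the ideal of the reduced support of $\Delta_X$.
\item If $\pi_m=0$, then $\Lambda_{m+1}$ is central.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H_f$ is the restriction of $\delta_{\tilde f}$, part (a) follows from Lemma~\ref{lem:local}~(b). For (b), let $\tilde f$ be a good lift on an open set $U$. The derivation $\delta_{\tilde f}$ is $\Osh_U$-linear. Every $\KK$-linear derivation of $\Sigma$ is inner, so $\delta_{\tilde f}=[b,\cdot]$ for some $b\in\Sigma$ of reduced trace zero. By Lemma~\ref{lem:local}~(a), $b\in\Lambda_{\mathfrak p}$ for every prime divisor $\mathfrak p$ of $U$. Since $\Lambda$ is reflexive, $b\in\Lambda(U)$. Then $\tilde f-\hbar^mb$ is a central lift of $f$.
\end{proof}

\begin{defn}\label{def:leading}
If the deformation is not central, let $m$ be the largest integer for which $\Lambda_m$ is central. The \emph{leading bracket} is $\pi_m$. It is nonzero by Proposition~\ref{prop:bracket}.
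\end{defn}

\subsection{The obstruction to lifting a polarization}\label{sub:obstruction}
We now compare the lifts of $\Lambda\otimes L$ and $\Lambda\otimes L^2$.

\begin{proposition}\label{prop:ob}
Suppose that $\Lambda_m$ is central. Let $L$ be a line bundle such that $\Lambda\otimes L$ and $\Lambda\otimes L^2$ lift to locally free left $\Lambda_{m+1}$-modules of rank one. Then $\ob(\pi_m,L)=0$.
\end{proposition}

\begin{proof}
Using the identification of $\hbar\Lambda_{m+1}$ with $\Lambda_m$, define
$$
\lambda\colon 1+\hbar\Lambda_{m+1}\longrightarrow\Osh_m,\qquad\lambda(u):=\tr(\hbar^{-1}\log u).
$$
Since $\tr$ kills commutators, the Baker--Campbell--Hausdorff formula shows that $\lambda$ is a homomorphism. For the same reason, $\lambda$ is invariant under conjugation by $\Lambda_{m+1}^\times$.

Let $a,b\in\Lambda_{m+1}^\times$ be arbitrary lifts of $f,g\in\Osh_X^\times$. These two properties of $\lambda$ show that $\lambda(aba^{-1}b^{-1})$ does not change when $a$ or $b$ is multiplied by a section of $1+\hbar\Lambda_{m+1}$. So we may compute it locally with good lifts, for which $aba^{-1}b^{-1}=1+\hbar^m\{f,g\}/fg$. We find that
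\begin{equation}\label{eq:commutator}
\lambda(aba^{-1}b^{-1})=\hbar^{m-1}\frac{\{f,g\}}{fg}.
\end{equation}

Choose local generators of $L$ on a sufficiently fine open cover, with transition functions $g_{ij}$. Lift them, and their squares, to generators of the two given modules. We obtain cocycles $a_{ij}$ and $c_{ij}$ with values in $\Lambda_{m+1}^\times$ which lift $g_{ij}$ and $g_{ij}^2$ respectively. Put
$$
w_{ij}:=c_{ij}a_{ij}^{-2}\in1+\hbar\Lambda_{m+1}.
$$
Write $a=a_{ij}$ and $b=a_{jk}$. The relations $a_{ik}=ab$ and $c_{ik}=c_{ij}c_{jk}$ give
$$
w_{ik}=w_{ij}\cdot(a^2w_{jk}a^{-2})\cdot a(aba^{-1}b^{-1})a^{-1}.
$$
Applying $\lambda$ and using \eqref{eq:commutator}, we obtain
$$
\lambda(w_{ik})-\lambda(w_{ij})-\lambda(w_{jk})=\hbar^{m-1}\frac{\{g_{ij},g_{jk}\}}{g_{ij}\,g_{jk}}.
$$
Thus $\hbar^{m-1}\ob(\pi_m,L)=0$ in $\HH^2(X,\Osh_m)$. Now apply Lemma~\ref{lem:injective}.
\end{proof}

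\section{Pseudoeffective divisors, Hamiltonian vector fields and invariant measures}\label{sec:analytic}

In this section, $X$ is a normal projective variety of dimension $d$ with a Poisson bracket $\pi$ and an ample line bundle $L$. Let $B$ be a reduced divisor whose ideal is preserved by all Hamiltonian vector fields, and let $(Y,E)$ be as in \S\ref{sub:resolution}. We regard $\pi$ as a rational bivector field on $Y$. Let $\iota_\pi$ denote contraction with $\pi$, normalized by $\iota_\pi(df\wedge dg)=\{f,g\}$. Our goal is the following theorem.

\begin{theorem}\label{thm:vanishing}
Let $0\leq F\leq E$ be a reduced divisor, let $2\leq q\leq d$, and let $N\subseteq\Omega^q_Y(\log F)$ be an invertible subsheaf. Suppose that $N-\epsilon F$ is pseudoeffective for some rational number $\epsilon>0$. If $\ob(\pi,L)=0$, then $\iota_\pi\eta=0$ for every local section $\eta$ of $N$.
\end{theorem}

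\subsection{A local positivity statement}
We use the analytic topology from now on. Let $\Lie_\xi$ denote the Lie derivative, acting on currents of top degree.

\begin{lemma}\label{lem:positive}
On a polydisc with coordinates $x_1,\dots,x_d$ and Lebesgue measure $dV$, consider the locally finite measure
$$
\mu=e^{\psi}\,|x_1\cdots x_l|^{2\epsilon-2}\,dV,
$$
where $\psi$ is plurisubharmonic and $\epsilon>0$. Let $\xi_1,\dots,\xi_k$ be holomorphic vector fields tangent to $x_1\cdots x_l=0$. Let $(h_{ab})$ be a smooth positive definite Hermitian matrix function. Then
$$
\sum_{a,b}h_{ab}\,\Lie_{\xi_a}\Lie_{\bar\xi_b}\mu
$$
is a non-negative measure. If it is zero, then $\Lie_{\xi_a}\mu=0$ for all $a$.
\end{lemma}

\begin{proof}
Let $\xi$ be a holomorphic vector field tangent to $x_1\cdots x_l=0$, and put $\mu_0:=|x_1\cdots x_l|^{2\epsilon-2}dV$. Since $\epsilon>0$, the identity $\partial_x(x|x|^{2\epsilon-2})=\epsilon|x|^{2\epsilon-2}$ holds in the sense of distributions. Hence $\Lie_\xi\mu_0=c\mu_0$ for a holomorphic function $c$. If $\psi$ is smooth, then
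$$
\Lie_\xi\mu=(\xi\psi+c)\mu\quad\text{ and }\quad\Lie_\xi\Lie_{\bar\xi}\mu=\big(|\xi\psi+c|^2+\xi\bar\xi\psi\big)\mu .
$$
Here $\xi\bar\xi\psi\geq0$, as it is the Levi form of $\psi$ evaluated on $\xi$. So for every test function $\chi\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\langle\Lie_\xi\Lie_{\bar\xi}\mu,\chi\rangle\geq0\quad\text{ and }\quad|\langle\Lie_\xi\mu,\chi\rangle|^2\leq\langle\Lie_\xi\Lie_{\bar\xi}\mu,\chi\rangle\,\langle\mu,\chi\rangle .
\end{equation}
In general, near the support of $\chi$, the function $\psi$ is a decreasing limit of smooth plurisubharmonic functions. The corresponding measures converge to $\mu$ by dominated convergence, so \eqref{eq:cs} still holds.

Apply \eqref{eq:cs} to the constant linear combinations of the $\xi_a$. It follows that $(\Lie_{\xi_a}\Lie_{\bar\xi_b}\mu)_{a,b}$ is a positive semidefinite Hermitian matrix of measures. The sum in the statement is therefore locally bounded below by a positive constant times $\sum_a\Lie_{\xi_a}\Lie_{\bar\xi_a}\mu$. Both assertions now follow from \eqref{eq:cs}.
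\end{proof}

\subsection{Invariance of measures}\label{sub:invariance}
Let $N$, $F$, $q$ and $\epsilon$ be as in Theorem~\ref{thm:vanishing}, and put $r:=d-q$. In this subsection we do not assume that $\ob(\pi,L)=0$. Embed $X$ in a projective space $\PP$ by a power of $L$, and let $\theta$ be the Fubini--Study form. We use the same symbols for functions and forms on $\PP$ and for their pullbacks to $Y$.

A pseudoeffective $\QQ$-line bundle has a singular metric with plurisubharmonic local weights \cite[Proposition 4.2]{Demailly92}. Fix any such metric on $N-\epsilon F$. We cover $Y$ by polydiscs on each of which we have the following data:
\begin{itemize}
\item coordinates with $F=\{x_1\cdots x_l=0\}$, and the form $\Omega:=(x_1\cdots x_l)^{-1}dx_1\wedge\dots\wedge dx_d$;
\item a generator $\eta$ of $N$, and the weight $\phi=\psi+\epsilon\log|x_1\cdots x_l|^2$ of the induced metric $|\eta|^2=e^{-\phi}$ on $N$, where $\psi$ is plurisubharmonic;
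\item the coordinates $z_a$ of a standard affine chart of $\PP$ which contains the image of the polydisc.
\end{itemize}
Put
$$
\beta:=\iota_\pi\eta\quad\text{ and }\quad\mu:=i^{d^2}e^{\phi}\,\Omega\wedge\bar\Omega .
$$
The measure $\mu$ has the form required in Lemma~\ref{lem:positive}. If $\eta$ is multiplied by a unit $g$, then $\beta$ is multiplied by $g$ and $e^\phi$ by $|g|^{-2}$. Hence $e^\phi\beta\wedge\bar\beta$ and $e^\phi\eta\wedge\bar\beta$ are globally defined almost everywhere on $Y$.

The form $\beta$ may have poles along the exceptional divisors. The next lemma removes them.

\begin{lemma}\label{lem:fields}
For each set $I$ of $r+1$ indices, there is a holomorphic vector field $\xi_I$ tangent to $F$ such that $dz_I\wedge\beta=\iota_{\xi_I}\Omega$. If $q=d$ and $\eta=\Omega$, then $\xi_{\{a\}}=-H_{z_a}$.
\end{lemma}

\begin{proof}
For every meromorphic form $\gamma$ we have
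\begin{equation}\label{eq:leibniz}
\iota_\pi(dz_a\wedge\gamma)=\iota_{H_{z_a}}\gamma+dz_a\wedge\iota_\pi\gamma .
\end{equation}
By Proposition~\ref{prop:lift}, the field $H_{z_a}$ is holomorphic on the polydisc and tangent to $F$. So contraction with it preserves $\Omega^\bullet_Y(\log F)$. Applying \eqref{eq:leibniz} $r+1$ times, we see that $dz_I\wedge\iota_\pi\eta$ and $\iota_\pi(dz_I\wedge\eta)$ differ by a section of $\Omega_Y^{d-1}(\log F)$. But $dz_I\wedge\eta=0$, since its degree is $d+1$. Thus $dz_I\wedge\beta$ is a section of $\Omega^{d-1}_Y(\log F)$, which is the first assertion. The second is \eqref{eq:leibniz} with $\gamma=\Omega$.
\end{proof}

\begin{proposition}\label{prop:invariant}
On each polydisc, $\Lie_{\xi_I}\mu=0$ for all $I$.
\end{proposition}

\begin{proof}
In this proof, $\doteq$ denotes equality up to a nonzero constant which depends only on $d$ and $q$. On the affine chart of $\PP$, write
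$$
\theta^{r+1}\doteq\sum_{I,J}h_{IJ}\,dz_I\wedge d\bar z_J .
$$
Here $(h_{IJ})$ is the $(r+1)$-st exterior power of the Hermitian matrix of $\theta$, so it is positive definite. Since $\theta^{r+1}$ is closed on $\PP$, we have
\begin{equation}\label{eq:closed}
\sum_J\dbar h_{IJ}\wedge d\bar z_J=0,\qquad\sum_I\partial h_{IJ}\wedge dz_I=0,\qquad\sum_I\dbar\partial h_{IJ}\wedge dz_I=0 .
\end{equation}

Consider the form $S:=e^\phi\,\theta^{r+1}\wedge\beta\wedge\bar\beta$ of type $(d-1,d-1)$ on $Y$. Locally, $S\doteq\sum h_{IJ}T_{IJ}$, where
$$
T_{IJ}:=e^\phi\,(dz_I\wedge\beta)\wedge\overline{(dz_J\wedge\beta)}\doteq\iota_{\xi_I}\iota_{\bar\xi_J}\mu .
$$
The $T_{IJ}$ have locally integrable coefficients, so $S$ defines a current on $Y$. By \eqref{eq:closed}, the three locally integrable forms
$$
\sum\dbar h_{IJ}\wedge T_{IJ},\qquad\sum\partial h_{IJ}\wedge T_{IJ},\qquad\sum\dbar\partial h_{IJ}\wedge T_{IJ}
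$$
vanish almost everywhere, and hence as currents. The vanishing of the first gives $\dbar S\doteq\sum h_{IJ}\dbar T_{IJ}$. Applying $\dbar$ to the second and using the third gives $\sum\partial h_{IJ}\wedge\dbar T_{IJ}=0$. Therefore, by Cartan's formula and because the $\xi_I$ are holomorphic,
$$
\partial\dbar S\doteq\sum h_{IJ}\,\partial\dbar T_{IJ}\doteq\sum h_{IJ}\,\Lie_{\xi_I}\Lie_{\bar\xi_J}\mu .
$$
By Lemma~\ref{lem:positive}, a fixed nonzero multiple of $\partial\dbar S$ is a non-negative measure on $Y$. Its total mass is zero, because it is exact and $Y$ is compact. So it vanishes, and the last assertion of Lemma~\ref{lem:positive} applies.
\end{proof}

\subsection{Integration against the obstruction class}
The Dolbeault lemma is not available on $X$. We need only the easy direction of the comparison between \v{C}ech classes and forms.

\begin{lemma}\label{lem:dolbeault}
If $\ob(\pi,L)=0$, then there is a smooth $(0,1)$-form $u$ on $\PP$ such that $\iota_\pi(\theta^2)=\dbar u$ on the smooth locus of $X$.
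\end{lemma}

\begin{proof}
Since $\ob(\pi,L^k)=k^2\ob(\pi,L)$, we have $\ob(\pi,\Osh_X(1))=0$. Let $\cC^{a,b}_\PP$ be the sheaf of smooth $(a,b)$-forms on $\PP$. Let $\cC^{0,b}_X$ be the quotient of $\cC^{0,b}_\PP$ by the forms whose pullback to the smooth locus of $X$ is zero. These sheaves are fine, and $\dbar$ makes $\cC^{0,\bullet}_X$ a complex. The functions $\{z_a,z_b\}$ extend locally to holomorphic functions on $\PP$. So restriction to $X$ followed by contraction with $\pi$ gives a commutative diagram of complexes
$$
\begin{array}{ccc}
\Omega^2_\PP&\longrightarrow&\cC^{2,\bullet}_\PP\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Osh_X&\longrightarrow&\cC^{0,\bullet}_X .
\end{array}
$$
Take second hypercohomology. The class $c_1(\Osh(1))^2\in\HH^2(\PP,\Omega^2_\PP)$ is represented by a nonzero multiple of $\theta^2$, and its image in $\HH^2(X,\Osh_X)$ is zero. So $\iota_\pi(\theta^2)$ is $\dbar$ of a global section of $\cC^{0,1}_X$. A partition of unity lifts this section to $\PP$.
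\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $u$ be as in Lemma~\ref{lem:dolbeault}, and consider the form
$$
\Theta:=e^\phi\,\eta\wedge\theta^r\wedge u\wedge\bar\beta
$$
of type $(d,d-1)$ on $Y$. Locally, $\theta^r\wedge u=\sum v_{IJ}\,dz_I\wedge d\bar z_J$, with $|I|=r$, $|J|=r+1$ and $v_{IJ}$ smooth. Also $\eta\wedge dz_I=f_I\Omega$ with $f_I$ holomorphic. By Lemma~\ref{lem:fields},
$$
\Theta=\sum v_{IJ}\,f_I\cdot e^\phi\,\Omega\wedge\overline{\iota_{\xi_J}\Omega}.
$$
The currents $e^\phi\,\Omega\wedge\overline{\iota_{\xi_J}\Omega}$ are locally integrable. They are $\dbar$-closed, by the complex conjugate of Proposition~\ref{prop:invariant}. So $\Theta$ defines a current, and in computing $\dbar\Theta$ only the $v_{IJ}$ are differentiated. Thus $d\Theta=\dbar\Theta$ is the integrable form
$$
\pm\,e^\phi\,\eta\wedge\theta^r\wedge\dbar u\wedge\bar\beta=\pm\,e^\phi\,\eta\wedge\theta^r\wedge\iota_\pi(\theta^2)\wedge\bar\beta .
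$$

We simplify this form on the dense open set where $Y\to X$ is an isomorphism. There we have
\begin{equation}\label{eq:pointwise}
\binom{r+2}{2}\,\eta\wedge\theta^r\wedge\iota_\pi(\theta^2)=\eta\wedge\iota_\pi(\theta^{r+2})=\beta\wedge\theta^{r+2}.
\end{equation}
To check this, it suffices by linearity to replace $\iota_\pi$ by $\iota_w\iota_v$, for vectors $v$ and $w$ of type $(1,0)$. The first equality follows from the Leibniz rule, since $\iota_w\iota_v\theta=0$. For the second, put $\gamma=\theta^{r+2}$. Both $\eta\wedge\iota_v\gamma$ and $\iota_w\eta\wedge\gamma$ have holomorphic degree $d+1$, so they vanish. Contracting the former with $w$ and the latter with $v$ gives
$$
\eta\wedge\iota_w\iota_v\gamma=(-1)^{q-1}\iota_w\eta\wedge\iota_v\gamma=\iota_w\iota_v\eta\wedge\gamma .
$$

Since $Y$ is compact, the integral of $d\Theta$ is zero. By \eqref{eq:pointwise},
$$
\int_Ye^\phi\,\beta\wedge\bar\beta\wedge\theta^{r+2}=0 .
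$$
The form $\beta$ has type $(q-2,0)$, and $r+2=d-(q-2)$. So on the same open set, where $\theta$ is a K\"ahler form, the integrand is a nonzero constant times $e^\phi|\beta|_\theta^2\,\theta^d$. As $e^\phi>0$ almost everywhere, we conclude that $\beta=0$.
\end{proof}

\section{Kodaira dimensions, function division algebras and uniruledness}

We now prove the results stated in the Introduction.

\subsection{Formal deformations}
Let $\Lambda$ be a maximal $\Osh_X$-order in $\Sigma$. Let $B$ be the reduced support of $\Delta_X$, and let $(Y,E)$ be as in \S\ref{sub:resolution}. By Proposition~\ref{prop:bracket}~(a), the results of \S\ref{sec:analytic} apply to the leading bracket of any formal deformation of $\Lambda$ which is not central. Note that such a deformation can exist only if $d\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Suppose that the deformation is not central, and let $\pi\neq0$ be its leading bracket. By Proposition~\ref{prop:ob}, $\ob(\pi,L)=0$. Take
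\begin{equation}\label{eq:choice}
q=d,\qquad F=E,\qquad N=\Omega^d_Y(\log E),\qquad\epsilon=1/n .
\end{equation}
By \eqref{eq:boundary}, $N-\epsilon F$ is pseudoeffective. So Theorem~\ref{thm:vanishing} shows that the contraction of $\pi$ with a nonzero form of top degree vanishes. Hence $\pi=0$, a contradiction.

Thus the deformation is central, and Lemma~\ref{lem:central} gives a compatible system of proper flat schemes $X_m$. Applying $\det$ to the transition functions of the lifts of $\Lambda\otimes L$, we obtain compatible lifts of the ample line bundle $L^{n^2}$. By Grothendieck's existence theorems \cite[5.1.4 and 5.4.5]{EGA}, the $X_m$ are the truncations of a flat projective $\CC[[\hbar]]$-scheme, and the $\Lambda_m$ are the truncations of a coherent sheaf of algebras on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}~(a)]
We may assume that $\kappa(\Sigma)\geq1$. Make the choices \eqref{eq:choice}. Let $\ell$ be a positive multiple of $n$, and let $\sigma$ be a nonzero section of $\ell(\K_Y+\Delta_Y)$. By \eqref{eq:boundary}, $\sigma$ is also a section of $\ell(N-\epsilon F)$. So in \S\ref{sub:invariance} we may use the weights $\psi=\ell^{-1}\log|\sigma|^2$. Then $\mu$ is a constant multiple of the measure $|\sigma|^{2/\ell}$ defined by the pluricanonical form $\sigma$. By Lemma~\ref{lem:fields} and Proposition~\ref{prop:invariant}, every $H_{z_a}$ preserves this measure.

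If $\sigma'$ is a second such section, it follows that $H_{z_a}$ kills $|\sigma/\sigma'|^{2/\ell}$ on a dense open set. Hence $\{z_a,\sigma/\sigma'\}=0$. The $z_a$ generate $\KK$, so $d(\sigma/\sigma')$ lies in the kernel of $\pi$. By Lemma~\ref{lem:kappa}, there are $\kappa(\Sigma)$ algebraically independent functions of the form $\sigma/\sigma'$. Therefore $d-2s\geq\kappa(\Sigma)$.
\end{proof}

\subsection{Graded deformations}
We pass from graded rings to sheaves by the usual microlocalization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a Veronese subring does not change $\cD(\cA)$, since $xy^{-1}=(xy^{k-1})y^{-k}$. So we may assume that $A=R(\Lambda,L)$. Put $A(m):=\cA/\hbar^m\cA$.

Let $f\in\HH^0(X,L^k)$ be nonzero, with $k>0$, and let $\tilde f\in A(m)$ be a homogeneous lift. Since $f$ is central and regular in $A$, the element $\tilde f$ is regular and $[\tilde f,\cdot]$ is nilpotent. Hence the powers of $\tilde f$ form an Ore set. The localization $A(m)[\tilde f^{-1}]$ is flat over $\CC[\hbar]/(\hbar^m)$, and its reduction modulo $\hbar$ is
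$$
A[f^{-1}]=\bigoplus_{j\in\ZZ}\HH^0(X_f,\Lambda\otimes L^j).
$$
An element is invertible as soon as its reduction is. Consequently this localization depends only on the affine open set $X_f$, and there are canonical restriction maps for $X_g\subseteq X_f$. We obtain a presheaf of graded algebras $\mathcal Q_m$ on a basis of the topology of $X$. Its $\hbar$-adic filtration has the sheaves $\bigoplus_j\Lambda\otimes L^j$ as successive presheaf quotients, so $\mathcal Q_m$ is a sheaf.

The degree zero parts $\Lambda_m$ of the $\mathcal Q_m$ form a formal deformation of $\Lambda$. A lift of a local generator of $L$ is a unit of degree one in $\mathcal Q_m$. So the degree $j$ part of $\mathcal Q_m$ is a locally free left $\Lambda_m$-module of rank one which lifts $\Lambda\otimes L^j$. Thus the deformation is polarized, and by Theorem~\ref{thm:formal} it is central. The generic stalk $\cD_m$ of $\Lambda_m$ is then free of rank $n^2$ over the local ring of $X_m$, with reduction $\cD$. So it is an Azumaya algebra of degree $n$. By the Amitsur--Levitzki theorem, $\widehat\cD:=\varprojlim\cD_m$ satisfies the standard identity of degree $2n$.

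Let $\widehat Q$ be the degreewise inverse limit of the generic stalks of the $\mathcal Q_m$. It is a graded ring without $\hbar$-torsion which contains $\cA$, and its degree zero part is $\widehat\cD$. The generic stalk of $\mathcal Q_1$ is $\cD[t,t^{-1}]$. So every homogeneous element of $\cA$ which is not divisible by $\hbar$ is a unit of $\widehat Q$. Hence
$$
\cD(\cA)\subseteq\widehat\cD[\hbar^{-1}].
$$
By Kaplansky's theorem, $\cD(\cA)$ has degree at most $n$ over its centre. Conversely, the subring $\cD(\cA)\cap\widehat\cD$ surjects onto $\cD$. So $\cD$ satisfies every standard identity of $\cD(\cA)$, and the degree is exactly $n$.
\end{proof}

\subsection{Poisson subvarieties and rational curves}
We use two facts from birational geometry. The base of a maximal rationally connected fibration is not uniruled \cite[Corollary 1.4]{GHS}. A smooth projective variety which is not uniruled has pseudoeffective canonical divisor \cite[Corollary 0.3]{BDPP}.

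\begin{proof}[Proof of Theorem~\ref{thm:poisson} and Theorem~\ref{thm:rank}~(b)]
Let $X$ be the normalization of $W$ and put $d=\dim X$. The bracket extends to $X$ by \cite{Kaledin}. The pullback of $L$ to $X$ is ample, and its class \eqref{eq:ob} is the pullback of $\ob(\pi,L)=0$. Let $Y$ be the resolution of \S\ref{sub:resolution} for $B=0$. Let $Y\dashrightarrow Z$ be the maximal rationally connected fibration, with $Z$ smooth and projective of dimension $q$.

We claim that the bracket vanishes on $\CC(Z)$. This is clear if $q\leq1$. Otherwise, choose a smooth projective $Y'$ with a birational morphism $\nu\colon Y'\to Y$ such that $g\colon Y'\to Z$ is a morphism. The line bundle $N:=\Osh_Y(\nu_*g^*\K_Z)$ is pseudoeffective, since $\K_Z$ is. Pullback of forms embeds $N$ in $\Omega^q_Y$ away from a subset of codimension two, and hence everywhere. Apply Theorem~\ref{thm:vanishing} with $F=0$. For a transcendence basis $w_1,\dots,w_q$ of $\CC(Z)$, it gives
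$$
\iota_\pi(dw_1\wedge\dots\wedge dw_q)=0 .
$$
The coefficients of the left hand side are the functions $\pm\{w_i,w_j\}$, and the claim follows.

An isotropic subspace for an alternating form of rank $2s$ on a space of dimension $d$ has dimension at most $d-s$. So $d-q\geq s$, which proves Theorem~\ref{thm:poisson}. By Proposition~\ref{prop:ob}, Theorem~\ref{thm:rank}~(b) is the case $V=W=X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
For (a), the class $\ob(\pi,L)$ lies in the zero group. The Zariski closure of a leaf is a Poisson subvariety, and the bracket on it is nonzero if the leaf has positive dimension. So Theorem~\ref{thm:poisson} applies with $s\geq1$.

For (b), we may pass to a Veronese subring and assume that $A$ is generated by elements $x_i$ of degree one. Put $g_{ij}=x_i/x_j$ and $c_{ij}=\{x_i,x_j\}/x_ix_j$. Then
$$
\frac{\{g_{ij},g_{jk}\}}{g_{ij}\,g_{jk}}=c_{ij}+c_{jk}-c_{ik},
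$$
so $\ob(\pi,\Osh(1))=0$. In characteristic zero, derivations preserve minimal primes. Hence the irreducible components are Poisson subvarieties, and Theorem~\ref{thm:poisson} applies again.
\end{proof}

\subsection{Examples}\label{sub:examples}
The following standard constructions show that our hypotheses and bounds cannot be improved. The first also supplies the remaining half of Corollary~\ref{cor:uniruled}.

\begin{example}\label{ex:ruled}
Let $W$ be a smooth projective variety of positive dimension, and let $S\subseteq\CC(W)[t]$ be the section ring of an ample line bundle. Choose a nonzero derivation $\partial$ of $\CC(W)$ and extend it by $\partial t=0$. Since $S$ is finitely generated, there is a homogeneous $c\in S$ of positive degree such that $c\partial$ is a nonzero derivation of $S$. The Ore extension
$$
\cA:=(S\otimes\CC[[\hbar]])[y;\hbar c\partial],\qquad\deg y=\deg c,
$$
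is a graded deformation of $S[y]$. The latter is a homogeneous coordinate ring of a normal variety birational to $W\times\PP^1$. For $w\in\CC(W)$ we have $[c^{-1}y,w]=\hbar\,\partial w$. So $\cD(\cA)$ contains a Weyl algebra and has infinite dimension over its centre.

If $W$ is a curve of positive genus, then the Segre product of $s$ copies of $\cA$ has a leading bracket of rank $2s$. The fibres of the maximal rationally connected fibration of its special fibre have dimension $s$. So the bound in Theorem~\ref{thm:rank}~(b) is attained.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:uniruled}]
If $V$ is uniruled, then it is rationally dominated by $W\times\PP^1$ with $\dim W=d-1$, and Example~\ref{ex:ruled} applies. Conversely, let $X$ and $\cA$ be as in the statement. By Theorem~\ref{thm:main} with $n=1$, some smooth projective model of $\CC(X)$ has a canonical divisor which is not pseudoeffective. So $X$ is uniruled, and hence so is $V$.
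\end{proof}

\begin{example}
Let $\zeta$ be a primitive $n$-th root of unity, with $n\geq2$. Let $\cA$ be generated by $x$, $y$ and a central element $z$, subject to $yx=\zeta e^{\hbar}xy$. The special fibre is a homogeneous coordinate ring of a maximal order on $\PP^2$ with $\Delta=(1-1/n)E$, where $E$ is the coordinate triangle. The algebra $\cD(\cA)$ has infinite dimension over its centre, although $\K_{\PP^2}+E$ is trivial. So we cannot allow $\epsilon=0$ in Theorem~\ref{thm:vanishing}.
\end{example}

\begin{example}
Let $X$ be the product of an abelian surface and a smooth projective variety of general type, so that $\kappa(X)=d-2$. Let $\partial_1,\partial_2$ be independent invariant vector fields on the surface. The product
$$
f*g:=\sum_{k\geq0}\frac{\hbar^k}{k!}\,\partial_1^k(f)\,\partial_2^k(g)
$$
defines a formal deformation of $\Osh_X$ whose leading bracket has rank two. So the polarization is needed in Theorem~\ref{thm:formal}, and the bound in Theorem~\ref{thm:rank}~(a) is attained.
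\end{example}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Some problems on three-dimensional graded domains}, Representation theory and algebraic geometry (Waltham, MA, 1995), London Math. Soc. Lecture Note Ser. 238, Cambridge Univ. Press, 1997, 1--19.

\bibitem{AdJ} M.~Artin and A.~J.~de Jong, \emph{Stable orders over surfaces}, unpublished manuscript.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{BG} K.~A.~Brown and I.~Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003), 193--216.

\bibitem{CI} D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

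\bibitem{Demailly92} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{Demailly02} J.-P.~Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 93--98.

\bibitem{DPPT} S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{A global Weinstein splitting theorem for holomorphic Poisson manifolds}, Geom. Topol. \textbf{26} (2022), 2831--2853.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{GKK} D.~Greb, S.~Kebekus and S.~J.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

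\bibitem{GI} N.~Grieve and C.~Ingalls, \emph{On the Kodaira dimension of maximal orders}, Adv. Math. \textbf{392} (2021), 108013; arXiv:1611.10278.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Hayashi} T.~Hayashi, \emph{Sugawara operators and Kac--Kazhdan conjecture}, Invent. Math. \textbf{94} (1988), 13--52.

\bibitem{Ingalls} C.~Ingalls, \emph{Deformations of orders}, Ph.D. thesis, Massachusetts Institute of Technology, 1997.

\bibitem{Kaledin} D.~Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. \textbf{264} (2009), 70--73.

\bibitem{Kleiman} S.~L.~Kleiman, \emph{The Picard scheme}, Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem{Kontsevich} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

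\bibitem{LPT} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem{Reiner} I.~Reiner, \emph{Maximal orders}, London Math. Soc. Monogr. (N.S.) 28, Oxford Univ. Press, 2003.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{SVdB} J.~T.~Stafford and M.~Van den Bergh, \emph{Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. \textbf{38} (2001), 171--216.

\end{thebibliography}

\end{document}
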